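\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GQ}{\mathrm{G}_{\Q}}

\begin{document}

\title{Galois families of non-liftable weight one forms\\ in every characteristic up to 197}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p\le197$, we construct an infinite Galois family of Katz eigenforms of weight one over $\overline{\F}_p$ which do not lift to characteristic zero. Such families were known for $p\in\{3,5,7,11\}$. Ours come from $\PGL_2(\F_p)$-covers of orthogonal Shimura surfaces.

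MSC Classification: 11F80, 11F41, 11G18, 12F12.
\end{abstract}

\section{Introduction}

A Katz eigenform of weight one over $\overline{\F}_p$ is called \emph{non-liftable} if it is not the reduction of a holomorphic eigenform of weight one and any level. Individual examples have been computed by Mestre, Buzzard \cite{Buz} and Schaeffer \cite{Sch}, among others. Arias-de-Reyna, Legrand and Wiese \cite{ALW} raised the question whether, for a given $p$, such forms afford infinitely many projective Galois representations. They proved that they do for $p\in\{3,5,7,11\}$, and that the forms can then be taken in a \emph{Galois family}: the fields they cut out are specialisations of a single extension of $\Q(T)$. Their proof uses known polynomials for four small groups, and we are not aware of any later result for a prime $p\ge13$. We prove the following.

\begin{thmA}
Let $p\le197$ be a prime number. There is an infinite regular $1$-parameter projective $G$-Galois family of non-liftable Katz eigenforms of weight one over $\overline{\F}_p$, whose projective Galois representations cut out pairwise distinct fields. One can take $G=\PGL_2(\F_p)$ if $p\ge13$ and $G=\PGL_2(\F_4)$ if $p=2$.
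\end{thmA}

The terminology is recalled in \S\ref{sec:bas}. The difficulty is that the fields have to be unramified at $p$, which never happens for the $p$-torsion of an elliptic curve. In \S\ref{sec:loc}, we overcome this local difficulty for all $p\ge5$.

\begin{thmB}
For every prime $p\ge5$, there are an orthogonal Shimura surface $X$ over $\Q$ and a geometrically irreducible $\PGL_2(\F_p)$-cover $\widetilde X\to X$ over $\Q$ whose \'etale locus contains a $\Q_p$-point with unramified fibre and a real point with no real preimage.
\end{thmB}

Theorem~\ref{thm:loc} is more precise and offers several surfaces for each $p$. For $13\le p\le197$, we show in \S\ref{sec:fam} that one of them is rational over $\Q$, using the curves studied in \S\ref{sec:curves}. For thirteen of these forty primes, the surface is compact. All computations can be checked by hand.

The use of quotients of modular covers to obtain regular extensions goes back to Shih \cite{Shi}. Demeio and Gvirtz-Chen \cite{DG} use Hilbert modular surfaces, at inert primes, to realise groups $\mathrm{PSL}_2(\F_{p^2})$ over $\Q$. Proving rationality through configurations of modular and exceptional curves is Hirzebruch's method \cite{Hir73,Hir78}; see also \cite{Bas} and, for compact surfaces, \cite{Gra}. Those works are over $\CC$, whereas we need rationality over $\Q$. For Humbert surfaces of fundamental discriminant below $100$, the latter is due to Elkies and Kumar \cite{EK}.

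The question of \cite{ALW} for arbitrary $p$ remains open; see the end of \S\ref{sec:fam}.

\section{Basics}\label{sec:bas}

\subsection{Galois families}

Let $G\subset\PGL_2(\overline{\F}_p)$ be finite. Following \cite[Definition 3.1]{ALW}, eigenforms $(f_i)$ form a \emph{regular $1$-parameter projective $G$-Galois family} if their projective mod $p$ representations have image conjugate to $G$ and cut out specialisations $E_{t_i}$, $t_i\in\Q$, of one $\Q$-regular Galois extension $E/\Q(T)$ of group $G$. The next statement is a case of \cite[Theorem 5.1]{ALW} and its proof. It rests on Serre's modularity conjecture \cite{KW,Kis} and on weight lowering \cite{Edi}.

\begin{prop}\label{prop:alw}
Let $p\ge5$ and let $E/\Q(T)$ be a $\Q$-regular Galois extension of group $G=\PGL_2(\F_p)$. Suppose that, at some $t_0\in\Q$ which is not a branch point, $E_{t_0}$ is totally imaginary and unramified at $p$. Then the conclusion of Theorem~A holds for $p$ and $G$.
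\end{prop}

\subsection{Lattices}

We use \cite{OM} for quadratic forms. A lattice carries an integer valued quadratic form $q$. Duals and determinants refer to $(x,y)=q(x+y)-q(x)-q(y)$, and direct sums are orthogonal. We write $\langle a\rangle$ for $ax^2$, $[a,b,c]$ for $ax^2+bxy+cy^2$, $U$ for $[0,1,0]$, and $B(c)$ or $cB$ for $B$ with its form multiplied by $c$. The reflection in $u$ is $s_u$, and a subscript $\ell$ denotes completion.

\begin{defi}\label{def:adm}
Let $p\ge5$. A lattice $\Lambda$ of signature $(2,2)$ and determinant $D=mp$, with $m\in\{3,4,9,12\}$, is \emph{admissible} if the following two conditions hold:

{\rm(a)} $\Lambda_p\cong\Lambda_0\oplus\langle-\eta p\rangle$, with $\Lambda_0$ unimodular and $\eta\in\Z_p^\times$ a non-square,

{\rm(b)} if $\ell^2\mid m$, then $\Lambda_\ell\cong B_0\oplus B_1(\ell)$, with $B_0,B_1$ binary unimodular and $B_1$ anisotropic.
\end{defi}

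Every completion of such a lattice has a binary unimodular summand, so it represents all units.

\begin{lem}\label{lem:ex}
{\rm(1)} Let $B$ be a binary form of discriminant $mp$ representing an integer $N$ with $(\frac{mN}{p})=-1$. Suppose that $m=3$, or that $m=\ell^2\in\{4,9\}$, $\ell$ divides $B$ and $\ell$ is inert in $\Q(\sqrt p)$. Then $U\oplus B$ is admissible.

{\rm(2)} Let $m\in\{4,9\}$ and $p\equiv1\pmod 4$, or $m=12$ and $p\equiv3\pmod4$. There is an admissible lattice of determinant $D=mp$. If $\ell^2\mid m$ and $\ell$ splits in $\Q(\sqrt D)$, then $B_0$ and the lattice are anisotropic.
\end{lem}

\begin{proof}
(1) follows from $B_p\cong\langle N\rangle\oplus\langle-Nmp\rangle$. For (2), let $\ell^2\mid m$. Take a ternary space $W$ of signature $(2,1)$ which is anisotropic exactly at $\ell$ and $p$. Scale it so that $V=\langle-p\rangle\oplus W$ has determinant $D$, and let $\Lambda$ be a maximal lattice in $V$. At a prime other than $\ell$ and $p$, the space $V$ is the sum of $U$ and a plane representing the unit $-p$, so $\Lambda$ has the right determinant there. In a unimodular quaternary $\Z_\ell$-lattice, the complement of a vector of unit norm is isotropic. Hence $\Lambda_\ell$ is not unimodular, and (b) is the only other possibility. Finally, $\eta$ is a non-square, as otherwise $W_p$ would be isotropic by Witt cancellation. The last claim follows from the determinant.
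\end{proof}

\subsection{Orthogonal Shimura surfaces}

From now on, $\Lambda$ is admissible and $V=\Lambda\otimes\Q$. Let $\DD$ be the space of oriented positive planes in $V_\R$, and let $z\mapsto\bar z$ reverse the orientation. Let $\OO\subset\Or(V)(\Af)$ be the group of elements whose determinant is the same at all primes. For a compact open subgroup $K'\subset\OO$, set
\[
X_{K'}(\CC)=\Or(V)(\Q)\backslash(\DD\times\OO)/K'.
\]
If $K'\subset\SO(V)(\Af)$, this is the Shimura variety of $\SO(V)$, which has a canonical model over $\Q$ \cite{Del}. The right action of $\OO$ on the tower is defined over $\Q$, since a rational reflection acts through an automorphism of the Shimura datum. Taking finite quotients, we get a normal model over $\Q$ of every $X_{K'}$. We need three standard properties.

\begin{itemize}
\item[(S1)] The tower is dominated by that of $\mathrm{GSpin}(V)$. The geometric components of the latter at level $J$ form the set $\widehat\Z^\times/\nu(J)$, where $\nu$ is the spinor norm, and $\GQ$ acts on it through the cyclotomic character or its inverse \cite{Del}.
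\item[(S2)] Let $z$ come from a rational plane $Q=(F,\lambda\,\mathrm N_{F/\Q})$, with $F$ imaginary quadratic. The Artin symbol of a finite idele $t$ of $F$ maps $[z,g]$ to $[z,(t/\bar t)^{\pm1}g]$, where $\SO(Q)$ acts trivially on $Q^\perp$ and the sign depends only on conventions \cite{Del}.
\item[(S3)] Complex conjugation $c$ maps $[z,g]$ to $[\bar z,g]$ \cite{MS}.
\end{itemize}

\section{Covers with an unramified fibre at $p$}\label{sec:loc}

Let $K\subset\OO$ be the stabiliser of $\Lambda$. The space $\Lambda_p/p\Lambda_p^\vee$ is non-degenerate of dimension three over $\F_p$. As its reflections lift, the map
\[
K\longrightarrow\Or(\Lambda_p/p\Lambda_p^\vee)/\{\pm1\}\cong\PGL_2(\F_p)
\]
is onto. Let $\widetilde K$ be its kernel, $X=X_K$ and $\widetilde X=X_{\widetilde K}$. A very general $z$ has stabiliser $\{\pm1\}\subset\widetilde K$ in $\Or(V)(\Q)$, so $\widetilde X\to X$ is generically a $\PGL_2(\F_p)$-torsor. By Lemma~\ref{lem:ex}(2), the next result implies Theorem~B.

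\begin{thm}\label{thm:loc}
The surface $\widetilde X$ is geometrically irreducible. Every dense open subset $X^0\subset X$ over which the cover is \'etale contains a $\Q_p$-point with unramified fibre and a real point with no real preimage.
\end{thm}

The proof starts from a special point, which the following lemma provides.

\begin{lem}\label{lem:plane}
There are a positive plane $Q\subset V$, an element $g\in\OO$ and vectors $u_\ell\in Q_\ell\cap g_\ell\Lambda_\ell$ such that

{\rm(1)} $q(u_\ell)=-p$ for $\ell\ne p$, and $q(u_p)=-\eta p$,

{\rm(2)} $g_p\Lambda_p=\Z_pu_p\oplus\Z_py\oplus R_0$, where $y\in Q_p$, $q(y)$ is a unit and $R_0$ is unimodular.
\end{lem}

\begin{proof}
Changing the Hasse invariants of $V$ at $p$ and $\infty$ gives a negative definite space $V'$ with $V'_\ell\cong V_\ell$ for $\ell\ne p$ and $V'_p\cong V_p(\eta)$. Choose $u'\in V'$ with $q(u')=-p$. By Definition~\ref{def:adm}(a) and Witt cancellation, the complement of $u'$ in $V'_p$ contains a unimodular lattice. So there is a rational $y'\perp u'$ with $q(y')\in\Z_p^\times$. Let $Q'$ be the span of $u',y'$ and let $R$ be its complement. Then $R_p$ contains a unimodular lattice $R_0$.

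Changing the Hasse invariants of $Q'$ at $p$ and $\infty$ gives a positive plane $Q$ with $Q_\ell\cong Q'_\ell$ for $\ell\ne p$ and $Q_p\cong Q'_p(\eta)$. By Hasse--Minkowski, we may identify $Q\oplus R$ with $V$. The vectors $u_\ell$ and $y$ now exist. For almost all $\ell$, we can take $u_\ell\in\Lambda_\ell$ and $g_\ell=1$. For the other $\ell\ne p$, Witt's theorem gives $g_\ell$, because $\Lambda_\ell$ represents $-p$. At $p$, both $\Lambda_p$ and the lattice in (2) are maximal, hence isometric. Reflections of $\Lambda_\ell$ allow us to arrange $\det g_\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Write $Q=(F,\lambda\,\mathrm N_{F/\Q})$ with $\lambda>0$, and let $z$ be an orientation of $Q$. The prime $p$ ramifies in $F$. Put $A=\SO(Q)(\Af)/\SO(Q)(\Q)$. The reflection $s_1\colon x\mapsto-\bar x$ of $Q$ inverts $A$, and $s_1z=\bar z$. By (S2) and (S3), there is a continuous surjective homomorphism
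\[
r\colon\GQ\longrightarrow A\rtimes\langle s_1\rangle,\qquad r(c)=s_1,
\]
with $\sigma[z,h]=[z,r(\sigma)h]$ for all $h\in\OO$.

We determine $r$ on a decomposition group at $p$. View $u=(u_\ell)$ as an idele of $F$ and set $\rho=(u/\bar u)s_1=(s_{u_\ell})_\ell$. For $a\in\Q^\times$, the Artin symbol of $u$ multiplies $\sqrt a$ by
\[
\prod_\ell\bigl(q(u_\ell)/\lambda,a\bigr)_\ell=(-p/\lambda,a)_\infty\,(\eta,a)_p=\operatorname{sgn}(a)\,(-1)^{v_p(a)}.
\]
Let $\iota$ be an inertia element at $p$ which is non-trivial on $F$. It multiplies $\sqrt a$ by $(-1)^{v_p(a)}$. So $\iota$ and $\mathrm{Art}(u)c$ agree on all quadratic fields. Therefore $r(\iota)$ and $\rho$ have the same image in $(A/A^2)\times\langle s_1\rangle$, which has exponent two. This means that they are conjugate under $A$. After changing the place of $\overline\Q$ above $p$, we may assume $r(\iota)=\rho$.

By class field theory, $r$ now maps the decomposition group $\mathrm G_p$ into the image of the compact group $H=\SO(Q_p)\rtimes\langle\rho\rangle\subset\OO$. It maps the inertia group $I_p$ into the image of the subgroup $H_0$ generated by $\rho$ and the $t/\bar t$ with $t$ a unit of $F_p$. Since $H\cap\SO(Q)(\Q)=1$, the restriction of $r$ lifts to a continuous homomorphism $\kappa\colon\mathrm G_p\to H$ with $\kappa(I_p)\subset H_0$.

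The group $H$ stabilises $g\Lambda$. Indeed, $q(u_\ell)$ is a unit for $\ell\ne p$, and $\Z_pu_p\oplus\Z_py$ is the unique maximal lattice of $Q_p$. The latter is a fractional ideal of $F_p$, and its image in $g_p\Lambda_p/pg_p\Lambda_p^\vee$ is its reduction $\F_py$ modulo a uniformiser $\pi$. We have $s_{u_p}y=y$, and $t/\bar t\equiv1\pmod\pi$ for units $t$. Moreover, $H$ fixes $R_0$ pointwise. Hence $\kappa'=g^{-1}\kappa g$ satisfies
\[
\kappa'(\mathrm G_p)\subset K,\qquad\kappa'(I_p)\subset\widetilde K,\qquad\sigma[z,g]=[z,g]\,\kappa'(\sigma)\quad(\sigma\in\mathrm G_p).
\]

In particular, $I_p$ fixes a point of $\widetilde X$. On the other hand, $\Lambda_\ell$ represents all units, so $\widetilde K$ contains the image of a level $J$ with $\nu(J)\supset\prod_{\ell\ne p}\Z_\ell^\times$. By (S1), $I_p$ permutes the geometric components of $\widetilde X$ transitively. So there is only one.

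Let $K'\subset\widetilde K\cap\SO(V)(\Af)$ be neat, open and normal in $K$. The twist of $X_{K'}$ over $\Q_p$ by $\kappa'$ is smooth and has a $\Q_p$-point. By the implicit function theorem, it has one above $X^0$. Its image in $X^0$ is $\Q_p$-rational and its image in $\widetilde X$ is fixed by $I_p$, as required.

Finally, as $X(\CC)$ is connected, $\Lambda$ is alone in its genus. It represents $1$ locally, so it contains a vector $w$ with $q(w)=1$. The planes $z$ containing $w$ form a totally real surface in $\DD$, whose image in $X$ is Zariski dense. For such $z$, (S3) gives $c[z,1]=[s_wz,1]=[z,1]s_w$. Since $s_w\in K\setminus\widetilde K$, this gives the real point.
\end{proof}

\begin{cor}\label{cor:rat}
If $X$ is rational over $\Q$, then the conclusion of Theorem~A holds for $p$, with $G=\PGL_2(\F_p)$.
\end{cor}

\begin{proof}
Take $X^0$ open in the affine plane. By Krasner's lemma, the points in Theorem~\ref{thm:loc} form non-empty open sets $\Omega_p\subset X^0(\Q_p)$ and $\Omega_\infty\subset X^0(\R)$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the line $T\mapsto a+Tb$ has geometrically irreducible preimage for all $(a,b)$ in a dense Zariski open set. Weak approximation gives a rational such pair with $a\in\Omega_p\cap\Omega_\infty$. Apply Proposition~\ref{prop:alw} with $t_0=0$.
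\end{proof}

\section{Curves on the surfaces}\label{sec:curves}

We have $X(\CC)=\Gamma\backslash\DD^+$, where $\DD^+$ is a component of $\DD$ and $\Gamma$ is its stabiliser in $\Or(\Lambda)/\{\pm1\}$. If $V$ is anisotropic, set $\overline X=X$. Otherwise, take a principal congruence subgroup $K'$ of large level, resolve minimally the cusps of the Baily--Borel compactification of $X_{K'}$, and let $\overline X$ be the quotient by $K/K'$. Let $Y$ be the minimal resolution of $\overline X$. It is a smooth projective surface over $\Q$. As $D$ is not a square, $\Gamma$ is commensurable with an irreducible lattice in $\mathrm{PSL}_2(\R)^2$, whence $H^1(Y,\mathcal O_Y)=0$ \cite[Chapter III]{Fre}.

\subsection{Heegner curves}

Let $v\in\Lambda^\vee$ be primitive with $q(v)=-N/D<0$. The lattice $L=\Lambda\cap v^\perp$ has determinant $-2N$, so $N$ is an integer. The planes orthogonal to $v$ form a half-plane $\DD_v\subset\DD^+$. We call its image a \emph{Heegner curve of norm $N$}, and write $C_N$ for it and for its closure in $\overline X$ or its strict transform on $Y$. We say that $C_N$ is \emph{embedded} if distinct $\Gamma$-translates of $\DD_v$ are disjoint.

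We only use norms $N$ prime to $p$ which are squarefree, or $\ell$ times a squarefree number with $\ell^2\mid m$. Let $N_1$ be the product of the primes dividing both $N$ and $m$, and $N_0$ the product of the other primes dividing $N$. We always have $N_0>1$.

\begin{lem}\label{lem:group}
The stabiliser of $\DD_v$ in $\Gamma$ acts faithfully on $\DD_v$. It is generated by the norm one group of an Eichler order of level $M$ in a quaternion algebra of discriminant $\delta$, where $\delta M=N_0N_1$, together with the Atkin--Lehner elements $W_{N_0}$ and $W_\ell$ for $\ell\mid N_1$. Moreover:

{\rm(1)} A prime $\ell\mid N_0$ divides $\delta$ if and only if it is inert in $\Q(\sqrt D)$. A prime with $\ell^2\mid m$ divides $\delta$ if and only if $\ell^2\mid N$ or $B_0$ is anisotropic. As $\delta$ has an even number of prime factors, this determines $\delta$.

{\rm(2)} The normal bundle of $\DD_v$ is its tangent bundle twisted by the character $\varepsilon$ which is $-1$ on $W_{N_0}$ and $1$ on the other generators.

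{\rm(3)} The curve $C_N$ is defined over $\Q$.
\end{lem}

\begin{proof}
Let $\ell\mid N$ and let $u$ stand for a unit. If $\ell\mid N_0$, then $v$ lies in a hyperbolic plane of $\Lambda_\ell$, so $L_\ell\cong B\oplus\langle\ell u\rangle$ with $B$ unimodular of discriminant $D$. If $\ell\mid N_1$ and $\ell^2\nmid N$, then $L_\ell$ is again the sum of a unimodular plane $B$ and $\langle\ell u\rangle$, with $B\cong B_0$ if $\ell^2\mid m$. In both cases, the even Clifford order has reduced discriminant $\ell$, and it lies in a division algebra exactly when $B$ is anisotropic. If $\ell^2\mid N$, then $v$ is a vector of unit norm in $\Lambda_\ell$, and $L_\ell\cong\langle u\rangle\oplus B_1(\ell)$ is the unique maximal lattice of an anisotropic space. Hence $\SO(L)$ is the normaliser of an Eichler order as stated, modulo scalars (see \cite[Chapters 22, 23]{Voi}), and (1) holds.

An element of the stabiliser has a unique representative $(\gamma,\varepsilon)$ acting by $\gamma\in\SO(L)$ on $L$ and by $\varepsilon=\pm1$ on $v$. We must decide which pairs preserve $\Lambda_\ell$. Suppose $\ell\nmid N_0$. Then $L_\ell\oplus L_\ell^\perp$ has index $1$ in $\Lambda_\ell$ for odd $\ell$, and index $2$ for $\ell=2$. In the latter case, the glue vector is the only element of order two in $L_2^\vee/L_2$ with its value of $q$ modulo $\Z_2$. So there is no condition. Suppose $\ell\mid N_0$. Then $\Lambda_\ell$ is unimodular, and the condition is that $\gamma$ act by $\varepsilon$ on $L_\ell^\vee/L_\ell\cong\Z_\ell/2\ell$. Units act there by $1$, and $W_\ell$ acts by $-1$. This gives the stabiliser.

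The tangent space of $\DD$ at the isotropic line $\omega\subset V_\CC$ is $\mathrm{Hom}(\omega,\omega^\perp/\omega)$. Along $\DD_v$, we have $\omega^\perp/\omega\cong\det L_\CC\oplus\CC v$, which gives (2). Finally, the adelic units of the order fix $v$ and preserve $\Lambda$. So $C_N$ is the image of the geometrically connected Shimura curve $X_0^\delta(M)$ under a morphism of canonical models.
\end{proof}

The next lemma is a form of the description of intersections in \cite{HZ}.

\begin{lem}\label{lem:int}
Let $z\in\DD^+$ be a rational plane, $Q=\Lambda\cap z$ and $d=\det Q$. The restriction $\phi_z$ of $-Dq$ to $\Lambda^\vee\cap Q^\perp$ is a positive integral binary form of discriminant $-Dd$. The half-planes $\DD_v$ through $z$ correspond to its primitive vectors $\pm v$, have norm $\phi_z(v)$ and have distinct tangents. Moreover:

{\rm(1)} If $z\in\DD_v$, and $N$ is squarefree or $-d$ is fundamental, then $z$ is a CM point of discriminant $-d$ on $X_0^\delta(M)$.

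{\rm(2)} If two distinct half-planes of norms $N,N'$ meet, they meet at such a point, and
\begin{equation}\label{eq:int}
4NN'-x^2=Ddk^2\quad\text{for some }x\in\Z,\ k\ge1,\qquad d\equiv0,3\pmod 4.
\end{equation}

{\rm(3)} If $z\in\DD_v$ and $2\mid\delta$, then $d\not\equiv7\pmod8$ and $d\ne16$. If $N$ is also squarefree, then $d\ne12$.
\end{lem}

\begin{proof}
The lattice $\Lambda^\vee\cap Q^\perp$ is dual to the projection of $\Lambda$ to $Q^\perp$, so it has determinant $d/D$. This gives the first claims. It also gives (2), with $k$ the index of the span of the two vectors. Away from primes with $\ell^2\mid N$, the even Clifford order of $Q$ is optimally embedded in the Eichler order. At primes dividing $\delta$, only maximal orders of fields embed optimally. This gives (1) and the last claim of (3). If $2\mid\delta$, then $L_2$ consists of all integral vectors of an anisotropic space. So $Q_2$ is anisotropic and maximal, which gives the rest of (3).
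\end{proof}

\subsection{The boundary}

Suppose $\Lambda=U\oplus B$. The cusp given by $U$ identifies $\DD^+$ with $B_\R+i\mathcal C$, where $\mathcal C$ is a positive cone of $B_\R$. Let $(w_k)_{k\in\Z}$ be the successive lattice points on the boundary of the convex hull of $B\cap\mathcal C$. Put $n_k=q(w_k)$ and $M_k=(w_{k-1},w_k)$. Then
\[
M_k^2=D+4n_{k-1}n_k,\qquad w_{k-1}+w_{k+1}=b_kw_k,\qquad b_k=(M_k+M_{k+1})/2n_k.
\]
Consecutive pairs are exactly the bases in $\mathcal C$ for which $B=[n,M,n']$ with $M>n+n'$, that is, $(n-n')^2<D$. At level $K'$, the cusp is resolved by the toric charts of these bases, and $w_k$ gives a curve of self-intersection $-b_k$ \cite[\S2]{Hir73}. We write $S_{n_k}$ for the corresponding curve on $Y$.

\begin{lem}\label{lem:cusp}
Every $S_{n_k}$ is defined over $\Q$. Suppose $n_{k-1}\ne n_{k+1}$.

{\rm(1)} If $n_k\ne n_{k\pm1}$, then $S_{n_k}$ is smooth and rational with self-intersection $-b_k$. It meets each of its two neighbours once, transversally, and meets no other boundary curve.

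{\rm(2)} If $n_k$ equals one of $n_{k\pm1}$, the same holds, except that the self-intersection is $1-b_k$ and there is no neighbour on that side. We call this a \emph{fold}.

{\rm(3)} If $N=n_k$ is squarefree and $N_0$ is prime, then the Heegner curve $C_N$ with $L=U\oplus\Z w_k$ meets the boundary exactly once, transversally, on $S_{n_k}$.
\end{lem}

\begin{proof}
The sublattice $U\oplus\Z w_k$ gives a morphism $X_0(n_k)\to\overline X$ over $\Q$, namely $\tau\mapsto\tau w_k$. It maps the rational cusp $\infty$ into the open orbit of the boundary curve of $w_k$. So that curve is Galois stable.

The stabiliser of the cusp is $B\rtimes\Or^+(B)$, where $\Or^+(B)$ preserves $\mathcal C$. It acts on the sequence $(w_k)$ by shifts and reflections, preserving the $n_k$. If $n_{k-1}\ne n_{k+1}$, only the identity fixes $w_k$. A corner has a non-trivial stabiliser exactly when its two values are equal, and then the stabiliser exchanges the two toric coordinates. The quotient is smooth there, and the two curves $S,S'$ have a smooth common image of self-intersection $(S+S')^2/2=1-b_k$. In (3), the stabiliser of $\DD_v$ contains all Atkin--Lehner elements, so it has one cusp. Transversality is clear in the toric chart.
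\end{proof}

\subsection{Self-intersections and a rationality criterion}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|l}
$N_1$&$\delta$&entries $N_0\colon a\ (d,\dots)$\\\hline
1&1&5: 1 (4);\quad 7: 1 (3);\quad 11: 1;\quad 17: 2 (4);\quad 19: 2 (3);\quad 31: 3 (3)\\
2&1&3: 1 (8);\quad 5: 1 (4);\quad 7: 1;\quad 13: 2 (4);\quad 17: 3 (4,8);\quad 19: 3 (8);\quad 23: 3\\
3&1&2: 1 (12);\quad 5: 1;\quad 11: 2\\
2&$2N_0$&3: 1 ($3^*$,4);\quad 7: 1 (4,8);\quad 11: 1 (3,4);\quad 13: 1 (8);\quad 19: 1 (4);\\
&&23: 2 (3,4,8);\quad 31: 2 (4,8);\quad 37: 2 (8);\quad 43: 2 (4)\\
3&$3N_0$&2: 1 (3,$4^*$);\quad 5: 1 (3,12);\quad 7: 1 (4);\quad 11: 2 (3,4,12);\\
&&19: 2 (4);\quad 23: 3 (3,4,12)\\
3&6&10: 1 (4);\quad 26: 2 (3,3,4);\quad 34: 2 (4)\\
6&6&7: 1 (3,24);\quad 11: 1 (24);\quad 13: 1 (3,4);\quad 31: 2 (3,24)\\
6&$2N_0$&5: 1 (3,8);\quad 7: 1 (8);\quad 11: 1 (3);\quad 17: 2 (3,24)
\end{tabular}
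\caption{Heegner curves.}\label{tab:types}
\end{table}

\begin{lem}\label{lem:self}
Let $C_N$ be embedded, with $(N_1,\delta,N_0)$ in Table~\ref{tab:types}, and as in Lemma~\ref{lem:cusp}(3) if $\delta=1$. On $Y$, it is smooth of genus zero and $C_N^2=-a$. The singular points of $\overline X$ on it are its CM points of the listed discriminants $-d$, one for each occurrence in the list.

The points $3^*$ and $4^*$ are of type $A_2$ and $A_3$, and $C_N$ meets an end of the exceptional chain. Above each other point lies a single curve $E_d$, which meets $C_N$ transversally. We have $E_d^2=-2$, except that $E_4^2=-4$ if $2\mid N_1$, and $E_3^2$ is $-6$ if $3\mid N_1$ and $-3$ otherwise.
\end{lem}

\begin{proof}
As $C_N$ is embedded, the stabiliser of a point of $\DD_v$ preserves $\DD_v$. By Lemma~\ref{lem:group}(2), it is cyclic, and a generator acts on the tangent and normal lines by $(\zeta,\varepsilon\zeta)$. If $\varepsilon=1$ and $\zeta$ has order $e$, the point is resolved by one curve of self-intersection $-e$. If $\varepsilon=-1$ and $\zeta=-1$, the point is smooth. The only other cases with $\varepsilon=-1$ are order $6$ with $N_0=3$ and order $4$ with $N_0=2$. They give $A_2$ and $A_3$.

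The fixed points of non-trivial elements with $\varepsilon=1$ are the CM points with $d=3$ or $4$, with $d=8$ if $2\mid N_1$, with $d=12$ if $3\mid N_1$, and with $d=24$ if $N_1=6$ (see \cite{Ogg}). Their number on $X_0^\delta(M)$ is
\[
h(-d)\prod_{\ell\mid\delta}\Bigl(1-\Bigl\{\frac{-d}{\ell}\Bigr\}\Bigr)\prod_{\ell\mid M}\Bigl(1+\Bigl\{\frac{-d}{\ell}\Bigr\}\Bigr),
\]
where the braces denote the Eichler symbol. Each is fixed by exactly one Atkin--Lehner involution if the relevant one exists, namely $W_3$ for $d=3,12$, $W_2$ for $d=4,8$ and $W_6$ for $d=24$, and by none otherwise. This gives the lists and the orders $e$.

At a cusp, the isomorphism of Lemma~\ref{lem:group}(2) is invariant under translations, so it identifies the normal bundle with the logarithmic tangent bundle. Hence the self-intersection on $\overline X$ is the orbifold Euler characteristic
\[
\chi=-\frac{1}{12\cdot2^{j}}\prod_{\ell\mid\delta}(\ell-1)\prod_{\ell\mid M}(\ell+1),
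\]
where $j$ is the number of primes dividing $N_1$. Passing to $Y$ subtracts $1/e$ for each curve $E_d$, $2/3$ for $A_2$ and $3/4$ for $A_3$. The result is $-a$.

For $\delta=1$, the curves are among the genus zero quotients of $X_0(N)$ listed in \cite{CN}. For $\delta>1$, positive genus would force $-\chi\ge\sum(1-1/e)$, summed over the elliptic points. The listed points, together with one fixed point of $W_{\delta M}$, violate this inequality unless $\delta M=74$, $86$, $57$, or $(\delta,M)=(6,17)$. In these cases, $-\chi\le7/4$, and $W_{74},W_{86},W_{19},W_{34}$ have respectively $10,10,8,8$ fixed points. These give at least four elliptic points, so the genus is again zero.
\end{proof}

\begin{lem}\label{lem:crit}
Let $Y'$ be a smooth surface obtained from $Y$ by contractions over $\Q$. Suppose that $Y'$ contains a chain of smooth genus zero curves, each defined over $\Q$, whose self-intersections are the negatives of
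\[
(0),\quad(1,1),\quad(2,1,2),\quad(2,2,1,3)\quad\text{or}\quad(5,1,2,2,2,2).
\]
Suppose that a further curve over $\Q$ meets the chain exactly once, transversally, on an end component. Then $X$ is rational over $\Q$.
\end{lem}

\begin{proof}
Contracting $(-1)$-curves reduces the chain to that end component $Z$, with $Z^2=0$. As $H^1(\mathcal O)=0$, the system $|Z|$ defines a morphism to $\mathbb P^1_\Q$ whose generic fibre has genus zero. The further curve gives a divisor of degree one on that fibre.
\end{proof}

We call the chain the \emph{fibre} and the further curve the \emph{section}.

\section{Infinite Galois families in weight one}\label{sec:fam}

\begin{thm}\label{thm:rat}
For every prime $13\le p\le197$, there is an admissible lattice for which $X$ is rational over $\Q$.
\end{thm}

\begin{proof}
Tables~\ref{tab:iso} and~\ref{tab:an} give, for each $p$, curves to be contracted, followed by a fibre and a section as in Lemma~\ref{lem:crit}. The contractions are made in the order shown. Contracting a Heegner curve includes contracting afterwards the chain of $n\ge0$ exceptional $(-2)$-curves attached to it, unless that chain is itself named in the row. If the Heegner curve meets a curve $Z$, this raises $Z^2$ by $n+1$. We write $E_d^N$ for the curve $E_d$ attached to $C_N$.

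\begin{table}[p]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{r|r|l|l|l|l|l}
$p$&$m$&boundary&contract&fibre&&section\\\hline
13&4&$2,6|$&&$S_6,C_6$&1,1&$S_2$\\
17&9&$3,6_3,(12|)$&$C_6$&$S_6$&0&$S_3$\\
19&3&$1,6,7$&$C_6$&$S_6$&0&$S_1$\\
23&3&$|5_3,11$&$C_5$&$S_5$&0&$S_{11}$\\
29&4&$2,10,(14|)$&$C_{10}$&$S_{10}$&0&$S_2$\\
31&3&$1,7|$&$C_7$&$S_7$&0&$S_1$\\
37&4&$2,6_3,(14,18|)$&$C_6$&$S_6$&0&$S_2$\\
41&9&$3,6_4,15,12_3,(24,30|)$&$C_6,C_{15}$&$S_6,S_{15},S_{12}$&2,1,2&$S_3$\\
43&3&$1,10,15,16,13$&$C_{15}$&$S_{10},S_{15},S_{16}$&2,1,2&$S_1$\\
47&3&$|11,5$&$C_{11}$&$S_{11}$&0&$S_5$\\
53&4&$2,14,(22,26|)$&$C_{14}$&$S_{14}$&0&$S_2$\\
59&3&$2,6_3,11,8$&$C_6,C_{11}$&$S_6,S_{11}$&1,1&$S_2$\\
61&4&$2,10,6_4,(18,26,30|)$&$C_6,C_{10}$&$S_{10},S_6$&1,1&$S_2$\\
67&3&$6,10,4_5,15,22,25,24,19,10$&$C_{15}$&$S_4,\dots,S_{19}$&5,1,2,2,2,2&first $S_{10}$\\
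71&3&$|17,11_3,23$&$C_{11}$&$S_{11},S_{17},C_{17}$&2,1,2&$S_{23}$\\
79&3&$1,13,19|$&&$S_{13},S_{19},C_{19}$&2,1,2&$S_1$\\
83&3&$2,5_4,14,15,8_3,6$&$C_5,C_{15}$&$S_5,S_{14},S_{15},S_8$&2,2,1,3&$S_2$\\
101&4&$2,10_3,26,(38,46,50|)$&$C_{10}$&$S_{10},S_{26},C_{26}$&2,1,2&$S_2$\\
103&3&$1,13,15,7_4,(19,25|)$&$C_7,C_{15}$&$S_{13},S_{15},S_7$&2,1,2&$S_1$\\
107&3&$5,6_4,17,20,15,2$&$C_6,C_{15},S_{15},S_{20}$&$S_6,S_{17},C_{17}$&2,1,2&$S_5$\\
127&3&$1,15,19,13_3,(25,31|)$&$C_{15},S_{15}$&$C_{19},S_{19},S_{13}$&2,1,2&$E_3^{19}$\\
149&4&$2,10_3,14_3,34,(50,62,70,74|)$&$C_{10},C_{14}$&$S_{10},S_{14},S_{34},C_{34}$&2,2,1,3&$S_2$\\
151&3&$1,19,31,(37|)$&&$C_{19},S_{19},S_{31},C_{31}$&2,2,1,3&$E_3^{19}$\\
167&3&$(|41,35,23),5_6,17,15_3,$&$C_5,C_{15},S_{15}$&$E_4^{17},C_{17},S_{17},S_5$&2,2,1,3&$C_{23}$\\
&&\quad$(35,53,69,\dots,125|)$&&&&\\
173&4&$2,26,46,(62,74,82,86|)$&&$C_{26},S_{26},S_{46},C_{46}$&2,2,1,3&$E_4^{26}$\\
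191&3&$(|47,41,29),11_4,33,$&$C_{11}$&$S_{11},S_{33},C_{33}$&2,1,2&$C_{29}$\\
&&\quad$(53,71,87,\dots,143|)$&&&&\\
197&4&$2,14_3,38,(58,74,86,94,98|)$&$C_{14},C_{52},E_8^{38}$&$S_{14},S_{38},C_{38}$&2,1,2&$S_2$
\end{tabular}
\caption{Surfaces with cusps.}\label{tab:iso}

\bigskip

\begin{tabular}{r|r|l|l|l|l|l}
$p$&$m$&$d\colon\phi_z$&contract&fibre&&section\\\hline
73&4&$4\colon2[7,10,14]$&$C_{14},C_{28}$&$E_4$&0&$C_{22}$\\
89&4&$4\colon2[7,6,14]$&$C_{14},C_{28}$&$E_4$&0&$C_{30}$\\
97&4&$4\colon2[7,2,14]$&$C_{14},C_{28}$&$E_4$&0&$C_{38}$\\
109&9&$4\colon3[11,2,10]$&$C_{30}$&$C_{33},E_4,C_{57}$&2,1,2&$E_3^{33}$\\
113&4&$4\colon2[3,2,38]$&$C_6,C_{76}$&$E_4$&0&$C_{92}$\\
131&12&$4\colon2[11,10,38]$&$C_{22},C_{76},C_{78}$&$C_{124},E_4,E_3^{22}$&2,1,2&$E_8^{124}$\\
137&4&$4\colon2[3,2,46]$&$C_6$&$C_{92},E_4,C_{124}$&2,1,2&$E_3^{92}$\\
139&12&$3\colon6[5,1,7]$&$C_{30},C_{42},C_{66},C_{78}$&$E_3$&0&$E_4^{78}$\\
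157&9&$3\colon3[5,7,26]$;\ \ $4\colon3[26,10,7]$&$C_{21}$&$C_{78},E_4,C_{102}$&2,1,2&$E_3$\\
163&12&$8\colon2[31,26,37]$&$C_{84}$&$C_{62},E_8,C_{74}$&2,1,2&$E_4^{62}$\\
179&12&$24\colon6[17,8,22]$&$C_{132}$&$C_{102},E_{24},C_{186}$&2,1,2&$E_3^{102}$\\
181&9&$3\colon3[23,3,6]$;\ \ $4\colon3[23,14,10]$&$C_{18},C_{30},E_4,C_{57}$&$E_3,C_{69},E_{12}^{69}$&2,1,2&$C_{78}$\\
193&4&$4\colon2[11,8,19]$&$C_{22},C_{38},C_{44},C_{76}$&$E_4$&0&$E_3^{22}$
\end{tabular}
\caption{Compact surfaces.}\label{tab:an}
\end{table}

\medskip\noindent
\emph{Table~\ref{tab:iso}.} The boundary column lists consecutive values $n_k$. Any two neighbours define $B$, and $\Lambda=U\oplus B$ is admissible by Lemma~\ref{lem:ex}(1). A bar marks a fold. The subscript is $b_k$; it is omitted when it equals $2$, and for end terms without a bar, where it is not needed. Dots continue a run with constant second differences. Curves in parentheses are contracted first, starting at the fold. This raises the self-intersection of the next curve by one.

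The Heegner curves are those of Lemma~\ref{lem:cusp}(3), with one exception. For $p=197$, the point with $d=8$ on $C_{38}$ has $\phi_z=2[19,18,25]$, the only form of its discriminant representing $38$. The vector $(1,-1)$ gives the curve $C_{52}$, which has $\delta=26$. For any two norms in the same row, equal or not, \eqref{eq:int} has no solution, except $dk^2=8$ for this pair $(38,52)$. Hence all the Heegner curves are embedded, and they are disjoint in $X$ apart from that one point. Lemmas~\ref{lem:cusp} and~\ref{lem:self} now give all the intersection numbers.

For example, let $p=41$. The curves $S_6,S_{15},S_{12}$ start with self-intersections $-4,-2,-3$. Contracting $S_{30}$ and $S_{24}$ raises the third by one. Contracting $C_6$ and its $(-2)$-curve raises the first by two, and contracting $C_{15}$ raises the second by one.

\medskip\noindent
\emph{Table~\ref{tab:an}.} We take the lattice of Lemma~\ref{lem:ex}(2), which is anisotropic in each row. Let $N$ be the leading coefficient of the first form, including the scalar factor. It is squarefree, $N_0$ is a prime inert in $\Q(\sqrt D)$, and $(\frac{mN}p)=-1$.

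We claim that a curve $C_N$ exists. As $\Lambda$ is alone in its genus, it suffices that every $\Lambda_\ell^\vee$ represent $-N/D$ primitively. This is immediate from Definition~\ref{def:adm}, except at $\ell=3$ for $p=131,163$. There, take $v\in V$ with $q(v)=-N/D$. Among the places other than $3$, the space $v^\perp$ is anisotropic exactly at $2$ and $N_0$, by the local computation in Lemma~\ref{lem:group}. So it is isotropic at $3$, and contains a unimodular $\Z_3$-lattice. The sum of this lattice and $3\Z_3v$ is maximal, hence isometric to $\Lambda_3$. The claim follows.

Let $z$ be the point of $C_N$ with the indicated $d$. The form $\phi_z$ has discriminant $-Dd$ and represents $N$. Only one prime factor of $N$ does not divide $Dd$, so $x^2\equiv-Dd\pmod{4N}$ determines $\pm x$ modulo $2N$. Hence $\phi_z$ is the form shown. The second forms for $p=157$ and $181$ arise in the same way, from $C_{78}$ and $C_{69}$. A curve $E_d$ without superscript lies above the displayed point. The other Heegner curves in the row are given by vectors of these forms with coordinates at most $2$ in absolute value, and Lemma~\ref{lem:group}(1) gives their types.

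Now solve \eqref{eq:int} for all pairs of norms in a row; note that $\pm x$ is determined modulo $p$. The only values of $dk^2$, besides those coming from pairs of these vectors, are
\[
39,\,47,\,71\quad(p=113),\qquad7,\,39\quad(p=131),\qquad47,\,71,\,111\quad(p=137).
\]
They are $7$ modulo $8$, so Lemma~\ref{lem:int}(3) excludes them. The same lemma shows that the values $dk^2=16$ and $12$, where they occur, force $d=4$ and $d=3$. In each remaining case, one of the two curves has only one point of that discriminant. Hence the curves are embedded and meet only at the displayed points. On $Y$, they are separated, and they meet $E_d$ at distinct points. Lemma~\ref{lem:self} now gives all the intersection numbers.

For example, for $p=97$ we have $E_4^2=-4$. Each of $C_{14}$ and $C_{28}$ carries one $(-2)$-curve, so each raises $E_4^2$ by two.

\medskip\noindent
\emph{Fields of definition.} The Heegner curves and boundary curves are defined over $\Q$, by Lemmas~\ref{lem:group}(3) and~\ref{lem:cusp}. A singular point is rational if it is the only one of its type on some Heegner curve. This covers all the points used, except the one below $E_{12}^{69}$. That is one of the two $A_1$-points on $C_{69}$, and the other is rational because it lies on $C_{57}$. Finally, each exceptional chain is fixed componentwise, since the Heegner curve singles out one end. So Lemma~\ref{lem:crit} applies in every row.
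\end{proof}

\begin{proof}[Proof of Theorem A]
For $p\ge13$, combine Theorem~\ref{thm:rat} with Corollary~\ref{cor:rat}. For $3\le p\le11$, the result is \cite[Corollaries 5.2 and 5.4]{ALW}.

For $p=2$, the tools of \cite{ALW} suffice. The group $G=\mathrm{SL}_2(\F_4)\cong\PGL_2(\F_4)\cong A_5$ has a generic polynomial over $\Q$. By \cite[Lemma 4.14]{ALW}, some $\Q$-regular extension of $\Q(T)$ of group $G$ specialises, outside its branch points, to the real cubic field of conductor $7$, in which $2$ is inert. By \cite[Proposition 2.12]{ALW}, it has infinitely many totally real specialisations of group $G$ which are unramified at $2$ with Frobenius of order $3$. Each gives an irreducible representation $\GQ\to\mathrm{SL}_2(\F_4)$, which is modular \cite{KW,Kis}. Frobenius at $2$ has distinct eigenvalues, so the representation comes from a Katz eigenform of weight one \cite[Theorem 4.5]{Edi}. A holomorphic lift of weight one would have projective image $A_5$, and would therefore cut out the same field. Its Artin representation being odd, that field would be totally imaginary, a contradiction.
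\end{proof}

Finally, we comment on $p\ge199$. Theorem~\ref{thm:loc} and Corollary~\ref{cor:rat} hold for these primes too, and some of them can still be reached. For instance, the row
\[
p=241,\quad m=4,\quad4\colon2[19,10,14],\quad\text{contract }C_{28},C_{38},\quad\text{fibre }C_{46},E_4,C_{86},\quad\text{section }E_3^{46}
\]
is checked exactly like those of Table~\ref{tab:an}, so the conclusion of Theorem~A holds for $p=241$. We have found no such configuration for $p=199$. We expect the surfaces $X$ to be of general type for large $p$, so that a proof for all primes would need a different source of rational points.

\end{document}
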